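# Spontaneous CP Violation in 5-dimensional QED: Exact Criterion and Non-perturbative Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzadkowski and Wudka found that the one-loop potential of 5-dimensional QED on a circle can break CP spontaneously. We determine exactly when it does. For two fermions we give a necessary and sufficient condition on the charges, masses and boundary conditions. For any number of fermions we classify the models that break CP for all, some or no masses. We then prove that the breaking persists in the full lattice-regularized theory at small non-zero coupling, although the fermion determinant is complex. The CP-odd part of the Wilson line has long-range order, and for two fermions the exact vacuum energy has a cusp at the CP-symmetric twist.

## I. Introduction

The Standard Model accommodates CP violation (CPV) through complex couplings, but does not explain it. A compact extra dimension offers a dynamical alternative: the Wilson line around it is CP-odd and has a calculable potential [1]. Grzadkowski and Wudka [2] showed that QED in five dimensions (5D) with two fermions realizes this idea, whereas one fermion does not suffice (for earlier proposals see [3]). Their evidence for spontaneous CPV was the one-loop potential, plotted for one set of charges and masses. More general boundary conditions were studied in [4]. The curvature of the two-fermion potential at a symmetric point was recently computed in a dark matter model [5].

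Related Wilson-line vacua are known in four dimensions from perturbation theory and simulations [6,7]. Long-range order has been proved for Polyakov loops in pure gauge theory [8], and for fermion bilinears in strongly coupled gauge theories and four-fermion models [9]. We are not aware of a general criterion for the CPV of Ref. [2], or of a proof that it occurs in the interacting theory. In this letter we supply both.

## II. The Model

We consider $n_f$ Dirac fermions on a circle of circumference $L$,

$$
\mathcal L=-\frac{1}{4g^2}F_{NN'}F^{NN'}+\sum_i\bar\psi_i\left[i\gamma^N(\partial_N+iq_iA_N)-M_i\right]\psi_i,\qquad \psi_i(y+L)=e^{i\alpha_i}\psi_i(y). \tag{1}
$$

Here $y=x^4$, the masses are positive, and the $q_i$ are non-zero integers with no common factor. The Wilson line phase $\theta=\oint A_4\,dy$ is defined modulo $2\pi$.

CP reflects $x^{1,2,3}$ and sends $\theta\to-\theta$, $\alpha_i\to-\alpha_i$ [2]. It is a symmetry when all $\alpha_i\in\{0,\pi\}$, and it fixes only $\theta=0$ and $\theta=\pi$. The variant that also reflects $y$ reverses the masses. If the pairs $(|q_i|,M_i)$ are distinct, no flavor transformation can undo this or otherwise redefine CP. For degenerate spectra our statements refer to the CP just specified.

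Since (1) is not renormalizable, an exact statement requires a cutoff. We use a lattice of unit spacing with $K^4\times L$ sites, $K$ even, the non-compact Maxwell action, and Wilson fermions:

$$
S=\frac1{2g^2}\sum_PF_P^2,\qquad D_i=M_i+5-H_i,\qquad H_i=\sum_{N=0}^4\Big(\frac{1-\gamma_N}2U_N+\frac{1+\gamma_N}2U_N^\dagger\Big). \tag{2}
$$

The first sum runs over plaquettes, and $U_N$ is the covariant shift with link factor $e^{iq_iA_N}$. The fermions are antiperiodic in the four long directions. The twist enters as a factor $e^{i\alpha_i/L}$ on each $y$-link. Each of the five terms in $H_i$ is unitary, so $\|H_i\|\le5$.

Let $\Delta=\prod_i\det D_i$, up to a positive constant fixed below. Let $\mathbb E_0$ be the normalized average with weight $e^{-S}$, over fields modulo small and large gauge transformations. The theory is defined by

$$
Z=\mathbb E_0[\Delta],\qquad \langle O\rangle=\mathbb E_0[\Delta\,O]/Z,\qquad \theta_x=\sum_yA_4(x,y). \tag{3}
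$$

Differences $\theta_x-\theta_{x'}$ are gauge-invariant real numbers. The weight is invariant under translations and under lattice rotations of the long directions.

The weight is also CP-invariant when all $\alpha_i\in\{0,\pi\}$. Indeed, transposing $D_i$ reverses $A$, $\alpha_i$ and all five $\gamma_N$, up to a similarity transformation. Reflecting three axes restores three of the $\gamma_N$, and the remaining two sign changes are a similarity transformation.

In five dimensions $\Delta$ is in general complex, so $\langle\cdot\rangle$ is not a probability measure.

## III. The effective potential

Up to a constant, the one-loop potential is

$$
V(\theta)=\sum_iv_i(\phi_i),\qquad \phi_i=q_i\theta+\alpha_i-\pi,\qquad v_i(\phi)=-2\int_p\ln\frac{c_i+\cos\phi}{c_i+1}, \tag{4}
$$

where $\int_p=\int d^4p/(2\pi)^4$ and $c_i=\cosh LE_i(p)>1$. In the continuum $E_i=\sqrt{p^2+M_i^2}$, and expanding the logarithm gives the polylogarithms of [2], up to normalization. On the lattice, Eq. (18) below with $y$ as time gives (4) with

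$$
2\cosh E_i=b+\frac{1+\sum_\mu\sin^2p_\mu}{b},\qquad b=M_i+1+\sum_{\mu=0}^3(1-\cos p_\mu). \tag{5}
$$

The arguments of this section apply to both cases. We take $\alpha_i\in\{0,\pi\}$, and say that $V$ breaks CP if neither $0$ nor $\pi$ is a global minimum.

We will use

$$
v_i'=2\int_p\frac{\sin\phi}{c_i+\cos\phi},\qquad v_i''=2\int_p\frac{1+c_i\cos\phi}{(c_i+\cos\phi)^2},\qquad \chi_i^\pm\equiv\int_p\frac1{c_i\pm1}. \tag{6}
$$

Thus $v_i$ is even, strictly increasing on $[0,\pi]$, and strictly convex on $[0,\pi/2]$.

Call a model *frustrated* if no $\theta$ makes all $\phi_i$ vanish modulo $2\pi$. In an unfrustrated model such a $\theta$ is unique, because the charges have no common factor. It is the only global minimum, so it equals $0$ or $\pi$.

*Two fermions.* Since $V$ does not depend on the signs of the charges, let $q_1\ge q_2\ge1$. The map $\theta\mapsto(\phi_1,\phi_2)$ is a bijection onto the curve

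$$
q_2\phi_1-q_1\phi_2=\bar\alpha\equiv q_2(\alpha_1-\pi)-q_1(\alpha_2-\pi)\pmod{2\pi}. \tag{7}
$$

The model is therefore frustrated exactly when $\bar\alpha=\pi$ modulo $2\pi$.

In that case, choosing $|\phi_i|\le\pi$, we have $q_2|\phi_1|+q_1|\phi_2|\ge\pi$ on the curve. All points with equality and $\phi_1\phi_2\le0$ lie on the curve. Since $v_i$ increases with $|\phi_i|$, every global minimum is such a point. Up to an overall sign we may thus set $\phi_2=-t$ and minimize

$$
u(t)=v_1\Big(\frac{\pi-q_1t}{q_2}\Big)+v_2(t),\qquad 0\le t\le\frac{\pi}{q_1}. \tag{8}
$$

Interior points violate CP, because there $\phi_2\ne0,\pi$.

If $q_2\ge2$, both arguments in (8) lie in $[0,\pi/2]$, so $u$ is strictly convex. Moreover $u'(0)<0<u'(\pi/q_1)$. The minimum is unique and interior.

If $q_2=1$, then

$$
\frac{u'(t)}{2\sin t}=\int_p\frac1{c_2+\cos t}-q_1\frac{\sin q_1t}{\sin t}\int_p\frac1{c_1-\cos q_1t}. \tag{9}
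$$

The ratio $\sin q_1t/\sin t$ is positive and non-increasing on $(0,\pi/q_1)$, since $t\cot t$ decreases on $(0,\pi)$. The right side of (9) is therefore strictly increasing, and the minimum is again unique. The right side starts at $\chi_2^+-q_1^2\chi_1^-$. It ends at a positive value if $q_1\ge2$, and at $\chi_2^--\chi_1^+$ if $q_1=1$. A minimum at an endpoint has $(\phi_1,\phi_2)=(\pi,0)$ or $(0,\pi)$ and conserves CP.

Hence **a two-fermion potential breaks CP if and only if $\bar\alpha=\pi$ and one of the following holds:**

$$
\begin{aligned}
&\text{(a)}\quad q_2\ge2;\\
&\text{(b)}\quad q_1>q_2=1\ \text{ and }\ q_1^2\chi_1^->\chi_2^+;\\
&\text{(c)}\quad q_1=q_2=1,\quad \chi_1^->\chi_2^+\ \text{ and }\ \chi_2^->\chi_1^+ .
\end{aligned} \tag{10}
$$

In each case there are exactly two global minima, $\pm\theta_*$.

*Any number of fermions.* Let $d_0$ be the greatest common divisor of the charges with $\phi_i(0)=0$, with $d_0=0$ if there are none. Define $d_\pi$ likewise at $\theta=\pi$. At both points every $\phi_i$ is $0$ or $\pi$.

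If $d_0\ge2$, moving from $\theta=0$ to $2\pi/d_0$ leaves the vanishing phases unchanged and moves at least one other phase off its maximum. This lowers $V$. If $d_0=0$, moving to $\theta=\pi$ lowers $V$.

If $d_0=1$, the fermions with $\phi_i(0)=0$ alone give a unique, non-degenerate minimum at $0$. Making the others heavy adds an even function that is arbitrarily small together with two derivatives, so $0$ remains the global minimum. The same reasoning applies at $\pi$.

Finally, suppose the model is frustrated. Choose a fermion $j$ of odd charge, and shift $\theta$ by $\pi$ if necessary so that $\phi_j(0)=0$. Some other fermion $i$ has $\phi_i(0)=\pi$. In the variable $\theta'=\gcd(q_i,q_j)\,\theta$, this pair is frustrated by (7). For equal masses it satisfies (10), because $\chi^->\chi^+$. Making all other fermions heavy preserves the breaking.

We conclude that

$$
\begin{aligned}
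V\text{ breaks CP for some masses}&\iff\text{the model is frustrated},\\
V\text{ breaks CP for all masses}&\iff d_0\ne1\text{ and }d_\pi\ne1 .
\end{aligned} \tag{11}
$$

For periodic fermions, the first condition says that some charge is even. The second says that the odd charges have a common factor greater than one.

## IV. The vacuum beyond one loop

We now turn to the interacting theory (3), with $V$ the lattice potential. Below, $C$ denotes constants depending only on $L$, the charges and the masses. The symbol $o(1)$ refers to $K\to\infty$ at fixed $g$. The exact vacuum energy density is $\mathcal V=-K^{-4}\ln Z$.

**Theorem.** *Fix $L$, the charges, the masses $M_i>0$ and arbitrary twists. For all sufficiently small $g>0$ and then all sufficiently large $K$,*

$$
0\le\langle V(\theta_x)-V_{\min}\rangle\le Cg, \tag{12}
$$

$$
\operatorname{Re}\langle(\theta_x-\theta_{x'})^2\rangle\le3Lg^2\quad\text{for all }x,x'. \tag{13}
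$$

*Suppose further that all $\alpha_i\in\{0,\pi\}$ and that $V$ breaks CP. Let $s>0$ be the least value of $|\sin\theta|$ at a global minimum, and let $\eta>0$. For sufficiently small $g>0$ and then all sufficiently large $K$,*

$$
\langle\sin\theta_x\rangle=0,\qquad \langle\sin\theta_x\sin\theta_{x'}\rangle\ge s^2-\eta \tag{14}
$$

*for all equal-time $x,x'$, however far apart. If the only global minima are $\pm\theta_*$, then also, for each $i$ and $|\epsilon|\le1$,*

$$
\limsup_{K\to\infty}\big[\mathcal V(\alpha_i+\epsilon)-\mathcal V(\alpha_i)\big]\le-\big(|v_i'(\phi_i(\theta_*))|-\eta\big)|\epsilon|+C\epsilon^2. \tag{15}
$$

Equation (14) is long-range order of a CP-odd operator. In (15), $v_i'\ne0$ for at least one fermion, so $\mathcal V$ has a cusp. Differentiating with respect to $\alpha_i$ inserts the lattice form of $\bar\psi_ii\gamma_5\psi_i$. The cusp therefore expresses a pseudoscalar condensate that survives the removal of explicit CPV.

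The proof combines Lüscher's transfer matrix [10] with the infrared bound of Fröhlich, Simon and Spencer [11], which was applied to Polyakov loops in [8]. Selection of a vacuum by a one-loop free energy has been proved for classical spin systems in [12]. The additional difficulty here is that the phase of $\Delta$ could cause exponentially large cancellations in $Z$. We exclude them with a variational bound.

### A. Transfer matrix

Consider one fermion. Take $\gamma_0=\mathrm{diag}(1,-1)$ and split $\psi=(\psi^+,\psi^-)$ accordingly. A time slice has $\Omega=LK^3$ sites. On a slice define

$$
B=M+5-\tfrac12\sum_{j=1}^4(U_j+U_j^\dagger),\qquad R=\tfrac12\sum_{j=1}^4\sigma_j(U_j-U_j^\dagger),
$$

where $\sigma_j$ is the upper right block of $\gamma_j$. Then $M+1\le B\le M+9$ and $\|R\|\le4$.

With $w_t=e^{iqA_0(t)}$ and $\xi_t=(w_{t-1}^{-1}\psi^+_{t-1},\psi^-_t)$, direct substitution gives

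$$
(D\psi)_t=\begin{pmatrix}-1&R_t\\0&B_t\end{pmatrix}\left(\xi_t-\mathcal T_tw_t\,\xi_{t+1}\right), \tag{16}
$$

$$
\mathcal T=\begin{pmatrix}1&R\\0&1\end{pmatrix}\begin{pmatrix}B&0\\0&B^{-1}\end{pmatrix}\begin{pmatrix}1&0\\R^\dagger&1\end{pmatrix}>0 . \tag{17}
$$

Both $\mathcal T$ and $\mathcal T^{-1}$ are bounded uniformly in $A$ and $K$. For constant $A$, the eigenvalues of $\mathcal T$ at each slice momentum are $e^{\pm E}$, each twice, with $E>0$ of the form (5).

Including the Jacobian of $\psi\to\xi$ and using antiperiodicity,

$$
\det D=\prod_t\big(\det B_t\,e^{-2iq\sum A_0(t)}\big)\det\Big(1+\prod_t\mathcal T_tw_t\Big)=\operatorname{tr}_{\rm Fock}\prod_tT_F(A(t))\,e^{i\sum A_0(t)\varrho}. \tag{18}
$$

Here $T_F=\det B\,\exp(\hat\psi^\dagger\ln\mathcal T\,\hat\psi)$, and $\varrho=q(\hat\psi^\dagger\hat\psi-2)$ is the charge density. For several fermions the operators $T_F$ multiply and the densities add. We absorb the normalization of $\Delta$ into $T_F$.

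Let $\mathcal B=\frac12\sum F_P^2$ and $\mathcal E=-\frac12\sum\partial^2/\partial A^2$, summed over the plaquettes and links of a slice. The Gaussian factor linking adjacent slices is the kernel of $e^{-g^2\mathcal E}$. Integration over $A_0$ imposes Gauss's law, $\Psi(A+\nabla\lambda)=e^{-i\sum\lambda\varrho}\Psi(A)$. Thus

$$
Z=\frac{\tau(T^K)}{Z_0},\qquad T=T_F^{1/2}GT_F^{1/2}>0,\qquad G=e^{-\mathcal B/2g^2}e^{-g^2\mathcal E}e^{-\mathcal B/2g^2}, \tag{19}
$$

where $Z_0$ is the corresponding trace without fermions.

To specify the trace $\tau$, use Coulomb gauge, $A=A^\perp+a$, with a constant mode $a\in\mathbb R^4$ and zero total charge. Large gauge transformations translate $a$ by a lattice with spacings $2\pi/K$, $2\pi/K$, $2\pi/K$, $2\pi/L$. We let $\tau$ be the trace over one cell of this lattice. It is an ordinary trace averaged over Bloch angles, so the usual trace inequalities apply.

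Two positivity properties follow from (19). The gauge field on one slice has a distribution proportional to $\operatorname{tr}_{\rm Fock}T^K(A,A)\ge0$. The fields on two slices a time $K/2$ apart have a joint distribution proportional to $\operatorname{tr}_{\rm Fock}|T^{K/2}(A,A')|^2\ge0$. On such variables $\langle\cdot\rangle$ is a probability measure.

We will use the Golden–Thompson inequality [13] in the form

$$
\tau\big[(e^Ye^X)^K\big]\ge\tau\big[e^{K(X+Y)}\big], \tag{20}
$$

valid for self-adjoint $X,Y$ with $X$ bounded and $\tau(e^Y)<\infty$.

Let $\rho=T^K/\tau(T^K)$, and let $\sigma$ be a density matrix with $\sigma\le2\rho$. The logarithm is operator monotone, so $\tau[\sigma(\ln\sigma-\ln\rho)]\le\ln2$. Combining (20) with the Gibbs principle $\ln\tau(e^Y)\ge\tau[\sigma(Y-\ln\sigma)]$ gives

$$
K\,\tau(\sigma X)\le\ln\frac{\tau[(Te^X)^K]}{\tau(T^K)}+\ln2 . \tag{21}
$$

### B. Upper bound

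The expansion

$$
\ln\det D_i=\text{const}-\sum_{k\ge1}\frac{\operatorname{Tr}H_i^k}{k(M_i+5)^k}
$$

converges for every $A$, because $r_i=5/(M_i+5)<1$. The terms with $2k+1>K$ sum to $o(1)$. We normalize $\Delta$, independently of the twists, so that $\ln\Delta=-K^4V(\theta)+o(1)$ for the constant field $A_4=\theta/L$.

For $2k+1\le K$, the spin trace of the diagonal element of $H_i^k$ at $(x,y)$ is gauge invariant. It depends only on the links in the tube $\{|x'-x|_\infty\le k\}\times S^1$.

Choose the same axial gauge, rooted at $x$, in every $y$-layer of the tube, and set $A_4=\theta_x/L$ on the central circle. Each link in the tube then differs from the constant field of phase $\theta_x$ by the flux through a strip of distinct plaquettes. This difference is at most $\Phi_x=\sum_{P\subset\text{tube}}|F_P|$.

The diagonal element consequently differs from its constant-field value by at most $4k\,5^k|q_i|\Phi_x$. Each plaquette lies in at most $(2k+1)^4$ tubes. Summing over sites, $k$ and $i$, we obtain uniformly in $A$ and the twists

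$$
\Big|\ln\Delta(A)+\sum_xV(\theta_x)\Big|\le C_1\sum_P|F_P|+o(1),\qquad C_1=4L\sum_{i,k}|q_i|(2k+1)^4r_i^k. \tag{22}
$$

There are $10LK^4$ plaquettes and fewer than $4LK^4$ Gaussian modes. Using $|F|\le g/2+F^2/2g$, we find for $C_1g\le\frac12$

$$
\mathbb E_0\Big[|\Delta|\,e^{\sum_xV(\theta_x)}\Big]\le e^{5C_1gLK^4+o(1)}(1-C_1g)^{-2LK^4}\le e^{K^4(Cg+o(1))}. \tag{23}
$$

### C. Lower bound

For a unit vector $\Psi$ supported in one cell, (20) and Jensen's inequality give

$$
\ln\tau(T^K)\ge K\langle\Psi|\ln G+\ln T_F|\Psi\rangle. \tag{24}
$$

In Coulomb gauge, $G=G_\perp e^{-g^2(\mathcal E_a+\mathcal E_C)}$, with

$$
\mathcal E_a=-\frac1{2\Omega}\sum_j\frac{\partial^2}{\partial a_j^2},\qquad \mathcal E_C=\frac12\sum_{k\ne0}\frac{|\varrho_k|^2}{\hat k^2}.
$$

Here $\hat k_j=2\sin(k_j/2)$, and $\varrho_k$ is the unitary Fourier transform of $\varrho$.

The factor $G_\perp$ describes three oscillators for each $k\ne0$, with frequencies $\sinh(\omega_k/2)=|\hat k|/2$. Their ground-state variances are $g^2/(2\sinh\omega_k)\le g^2/(2|\hat k|)$. Let $\Lambda$ be the largest eigenvalue of $G_\perp$. The excited oscillator states contribute $O(1)$ to $\ln Z_0$ and the constant modes contribute $O(\ln K)$, so $\ln Z_0=K\ln\Lambda+O(\ln K)$.

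Let $\bar A$ be the constant field at a global minimum of $V$. We take $\Psi$ to be the product of three factors:

1. the ground state of the transverse oscillators;
2. the wave packet $\prod_j\cos[K(a_j-\bar A_j)/2]$, supported on $|a_j-\bar A_j|\le\pi/K$;
3. the leading eigenvector of $T_F(\bar A)$.

The second factor gives $\langle\mathcal E_a\rangle=K^2/2\Omega$.

The third factor is a Slater determinant with two filled modes per momentum and flavor. It has zero total charge and $\langle\varrho\rangle=0$ at every site. Wick's theorem gives $\langle|\varrho_k|^2\rangle\le2\sum_iq_i^2$. Since a slice has three long directions, $\sum_{k\ne0}\hat k^{-2}\le C\Omega$, and hence $\langle\mathcal E_C\rangle\le C\Omega$.

It remains to estimate $\ln T_F$. Changing one link by $\delta A$ changes $B$, $R$ and therefore $\mathcal T$ by at most $C|\delta A|$ in trace norm. The same holds for $\ln B$ and $\ln\mathcal T$, by the integral representation of the logarithm and the uniform lower bounds on $B$ and $\mathcal T$. The norm of $\hat\psi^\dagger X\hat\psi$ is at most the trace norm of $X$, so

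$$
\|\ln T_F(A)-\ln T_F(\bar A)\|\le C\sum_{\rm links}|A-\bar A|.
$$

By the oscillator variances and the Cauchy–Schwarz inequality, the right side has expectation at most $C\Omega(g+1/K)$ in $\Psi$.

Finally, (18) implies $\Delta(\bar A)\le2^{4n_f\Omega}\|T_F(\bar A)\|^K$, so $K\ln\|T_F(\bar A)\|\ge-K^4(V_{\min}+o(1))$. Inserting these estimates in (24) yields

$$
\ln Z\ge-K^4\big(V_{\min}+Cg+o(1)\big). \tag{25}
$$

Now apply (21) with $\sigma=\rho$ and $X=\sum_{x\in\rm slice}(V(\theta_x)-V_{\min})$. Its left side is $K^4\langle V-V_{\min}\rangle$. The ratio on its right side is $\mathbb E_0[\Delta e^{\sum_x(V-V_{\min})}]/Z$, which (23) and (25) bound by $e^{K^4(Cg+o(1))}$. This proves (12).

### D. Long-range order

Replace $F_{0j}$ by $F_{0j}-h_j$ in the action, with $h$ real. Each factor $e^{-g^2\mathcal E}$ is then multiplied by a translation of $A$, which is unitary and commutes with $\mathcal E$. Hölder's inequality states that $|\tau(\prod_{t=1}^KT'S_t)|\le\tau(T'^K)$ for positive $T'$ and unitary $S_t$. Applied to $T'=e^{-g^2\mathcal E/2}e^{-\mathcal B/g^2}T_F\,e^{-g^2\mathcal E/2}$, it gives

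$$
\big|\langle e^{(h,F)/g^2}\rangle\big|\le e^{(h,h)/2g^2}.
$$

Averaging the real part over $\pm h$ and expanding to second order, we find $\operatorname{Re}\langle(h,F)^2\rangle\le g^2(h,h)$.

Take $h_4=\cos p\cdot x$ and then $h_4=\sin p\cdot x$, with the other components zero, and add the two inequalities. Since $\sum_yF_{04}=\theta_{x+\hat0}-\theta_x$, the result is

$$
\hat p_0^2\operatorname{Re}\Gamma(p)\le Lg^2,\qquad \Gamma(p)=K^{-4}\Big\langle\Big|\sum_x\theta_xe^{ip\cdot x}\Big|^2\Big\rangle,\quad p\ne0. \tag{26}
$$

By rotation invariance the same bound holds for each $\hat p_\mu^2$, so $\operatorname{Re}\Gamma(p)\le4Lg^2/\hat p^2$. Therefore

$$
\operatorname{Re}\langle(\theta_x-\theta_{x'})^2\rangle=\frac2{K^4}\sum_{p\ne0}\big[1-\cos p\cdot(x-x')\big]\operatorname{Re}\Gamma(p)\le\frac{16Lg^2}{K^4}\sum_{p\ne0}\frac1{\hat p^2}.
$$

The normalized sum tends to the standard lattice integral $\int_p\hat p^{-2}=0.1549\ldots$, which proves (13).

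CP invariance gives $\langle\sin\theta_x\rangle=0$. By compactness of the circle, there is a constant $C_\eta$ with $\sin^2\theta\ge s^2-\eta/2-C_\eta(V-V_{\min})$. We also have

$$
2\sin\theta\sin\theta'\ge\sin^2\theta+\sin^2\theta'-(\theta-\theta')^2.
$$

These inequalities may be averaged on a slice, where the measure is positive. Equations (12) and (13) then give (14).

### E. The cusp

We follow the familiar route from long-range order to a non-zero response [14]. A subscript $\epsilon$ will indicate the twist $\alpha_i+\epsilon$. Define $X_\epsilon$ by $e^{X_\epsilon}=T_F^{-1/2}T_{F,\epsilon}T_F^{-1/2}$, so that

$$
\tau[(Te^{X_\epsilon})^K]/\tau(T^K)=Z_\epsilon/Z.
$$

This operator is the sum of $\operatorname{Tr}(\ln B_\epsilon-\ln B)$ and the fermion bilinear with matrix $\ln(\mathcal T^{-1/2}\mathcal T_\epsilon\mathcal T^{-1/2})$. The one-particle matrices have uniformly bounded $\epsilon$-derivatives. Hence $X_\epsilon=\epsilon J+O(K^3\epsilon^2)$ in norm, with $J$ independent of $\epsilon$.

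Let $j(\theta)=v_i'(\phi_i(\theta))$, an odd function of $\theta$. Apply (21) to $X=X_\epsilon+\sum_{x\in\rm slice}(V_\epsilon-V)(\theta_x)$. The ratio on the right is $\mathbb E_0[\Delta_\epsilon e^{\sum_x(V_\epsilon-V)}]/Z$. By $V\ge V_{\min}$, (23) and (25), it is at most $e^{K^4(Cg+o(1))}$. Choosing $\epsilon=\pm\sqrt g$ gives, for every density matrix $\sigma\le2\rho$,

$$
K^{-3}\Big|\tau\Big[\sigma\Big(J+\sum_{x\in\rm slice}j(\theta_x)\Big)\Big]\Big|\le C\sqrt g+o(1). \tag{27}
$$

Take a smooth odd periodic function $f$ with $|f|\le1$ and $f(\theta_*)=\pm1$, and set

$$
\sigma=T^{K/2}\,[1+f(\theta_0)]\,T^{K/2}/\tau(T^K).
$$

Then $0\le\sigma\le2\rho$, and $\tau(\sigma)=1$ by CP invariance. Moreover $\tau[\sigma j(\theta_x)]=\langle f(\theta_0)j(\theta_x)\rangle$, with $x$ at time $K/2$.

The joint distribution of these two slices is positive. By (12) and (13), this correlator therefore tends to $f(\theta_*)j(\theta_*)$ as $g\to0$, uniformly in $x$ and large $K$. By (27), $K^{-3}\tau(\sigma J)$ lies within $\eta$ of $-f(\theta_*)j(\theta_*)$ for small $g$.

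Apply (21) once more, with $X=X_\epsilon$, choosing the sign of $f$ according to that of $\epsilon\,j(\theta_*)$. This gives (15) and completes the proof. ∎

### F. The converse

If all global minima of $V$ conserve CP, (12) implies $\limsup_K\langle\sin^2\theta_x\rangle\to0$ as $g\to0$. The criteria of Sec. III are thus sharp in the weak-coupling limit.

For unfrustrated models with $\alpha_i\in\{0,\pi\}$, one statement holds at every coupling. It rests on thermal positivity, in the spirit of [6,15]. Shift $\theta$ by $0$ or $\pi$ to make all fermions antiperiodic in $y$, and use $y$ as time in (19). Then $\langle\prod_xe^{in_x\theta_x}\rangle$ is a ratio of thermal traces with and without static charges $n_x$, so it is non-negative.

The average $z$ of $e^{i\theta_x}$ over an $x^0$-slice therefore has non-negative moments $\langle z^k\bar z^l\rangle$. So does any infinite-volume limit of its distribution. Let $re^{i\beta}$ be a point of largest modulus in the support of such a limit. Expanding in moments gives

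$$
\langle|r+e^{-i\beta}z|^{2n}\rangle\le\langle|r+z|^{2n}\rangle.
$$

Taking $2n$-th roots and letting $n\to\infty$ shows that $|r+z|$ reaches $2r$ on the support. The real value $z=r$ thus belongs to the support. Without frustration, the averaged Wilson line cannot be confined to CP-violating values at any coupling.

## V. Phenomenology

In the continuum, with $m=LM$, the integrals in (10) are

$$
\chi^\mp=\pm\frac{m^2\,\mathrm{Li}_1(\pm e^{-m})+3m\,\mathrm{Li}_2(\pm e^{-m})+3\,\mathrm{Li}_3(\pm e^{-m})}{2\pi^2L^4}. \tag{28}
$$

The example of [2] has charge ratio $2:1$ with the first fermion periodic. It is frustrated for both $\alpha_2=0$ and $\alpha_2=\pi$, so its potential breaks CP exactly when $4\chi_1^->\chi_2^+$.

In units of $(2\pi^2L^4)^{-1}$, we have $\chi_2^+<\frac94\zeta(3)<2.71$ and $\chi_1^->(3+3m_1+m_1^2)e^{-m_1}$. CP is therefore broken for every $M_2$ whenever $LM_1\le3.7$. The point plotted in [2] has $LM_1=2/3$.

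The scalar-exchange electric dipole moment computed in [2] contains the CP-odd factor $M\mu/(M^2+\mu^2)$, where $\mu$ is the Kaluza–Klein momentum of the mode. For the lightest mode of the first fermion in case (b), $|\mu|=q_1t/L$. The right side of (9) is even in $t$, with positive second derivative at $0$. The CP-odd factor therefore vanishes as $(q_1^2\chi_1^--\chi_2^+)^{1/2}$ at the phase boundary.

Case (a) has no such boundary. For periodic fermions of charges $3$ and $2$, Eq. (8) gives $\pi/3<\theta_*<\pi/2$ for all masses. The theorem then guarantees, at sufficiently small coupling and large volume,

$$
\langle\sin\theta_x\sin\theta_{x'}\rangle\ge\tfrac34
$$

at every spatial separation.

## VI. Conclusions

Spontaneous CPV in 5D QED on a circle arises when no value of the Wilson line makes all fermions antiperiodic at once. Equation (10) gives the complete one-loop phase diagram for two fermions, and Eq. (11) classifies models with any number of fermions. Whenever the lattice potential breaks CP, the interacting lattice theory has CP-odd long-range order throughout an interval of non-zero couplings.

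The non-perturbative results hold at fixed cutoff, for the non-compact gauge action. The interval of couplings depends on $L$ and the masses in lattice units, and we do not prove that it is uniform in the cutoff. Where the one-loop minimum conserves CP, we have shown that the order parameter tends to zero with $g$, but not that it vanishes identically. Extending the proof to non-Abelian groups would require control of the gauge-boson contribution to the potential.

## References

[1] Y. Hosotani, Phys. Lett. B **126** (1983) 309.

[2] B. Grzadkowski and J. Wudka, *CP violation from 5-dimensional QED*, hep-ph/0401232.

[3] D. Chang and R. N. Mohapatra, hep-ph/0103342; N. Cosme, J.-M. Frère and L. Lopez Honorez, hep-ph/0207024.

[4] B. Grzadkowski and J. Wudka, hep-ph/0501238.

[5] P. Brax and P. Valageas, arXiv:2607.17727.

[6] A. Roberge and N. Weiss, Nucl. Phys. B **275** (1986) 734.

[7] M. Ünsal and L. G. Yaffe, Phys. Rev. D **74** (2006) 105019; B. Lucini, A. Patella and C. Pica, arXiv:0710.0264; G. Cossu, H. Hatanaka, Y. Hosotani and J. Noaki, arXiv:1311.0079.

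[8] C. Borgs and E. Seiler, Commun. Math. Phys. **91** (1983) 329.

[9] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139** (1991) 395; Y. Goto and T. Koma, arXiv:2412.19244; S. Fabbri and L. Goller, arXiv:2606.13075.

[10] M. Lüscher, Commun. Math. Phys. **54** (1977) 283.

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50** (1976) 79.

[12] M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré **5** (2004) 1181.

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chs. 2 and 8.

[14] R. B. Griffiths, Phys. Rev. **152** (1966) 240; T. Koma and H. Tasaki, Commun. Math. Phys. **158** (1993) 191.

[15] C. Vafa and E. Witten, Phys. Rev. Lett. **53** (1984) 535.
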